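\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\title{A Short Proof of the Optimality of Rerandomization\\ with Diminishing Covariate Imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rerandomization repeats a random allocation until the covariates are acceptably balanced. Wang and Li (2022) proved that, if the acceptance probability vanishes at a suitable rate, the difference-in-means estimator is asymptotically Gaussian with the variance expected under perfect balance, even when the number of covariates diverges. We give a short proof of this theorem under the same conditions, and of the results that support it. One scaling identity shows that the variance $v$ of the constrained Gaussian component satisfies $v\le p^{2/K}\le ve^{1-v}$, where $p$ is the acceptance probability and $K$ is the number of covariates. This replaces the asymptotic analysis of chi-square probabilities and makes the optimality theorem a finite-sample inequality. The Berry--Esseen-type bound, which shows when the conditions can be met, is proved directly for sampling without replacement, with no appeal to a theorem on independent sums. An optional induction sharpens it to the rate that Wang and Li stated conditionally on a conjecture of Rai\v{c}.
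\end{abstract}

\section{Introduction}

Random assignment balances covariates on average \citep{Fisher35}, but the assignment actually drawn may be poorly balanced. \citet{MR12} formalized the remedy of drawing again until the Mahalanobis distance between the covariate means of the two groups falls below a threshold. For a fixed threshold and a fixed number of covariates, \citet{LDR18} found that the difference-in-means estimator is asymptotically the sum of a Gaussian term, which the covariates cannot explain, and a constrained Gaussian term, which shrinks with the threshold.

A very small threshold nearly removes the second term, but it may leave too little randomness for inference. \citet{WL22} showed that this conflict can disappear in large samples. Their main result, Theorem 5 of that paper, gives conditions under which the constrained Gaussian term vanishes while the randomization-based approximation remains valid. Their Theorems 3 and 4 supply the two halves of its proof, and their Theorems 1 and 6 say when the conditions can be met. These results remain a basis for work on rerandomization; see, for example, \citet{HW26}.

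We reprove all five theorems, with no additional assumption. The main result is Theorem \ref{thm:main} below. Its proof consists of Appendices \ref{app:cond} and \ref{app:opt}, takes about a page, and cites nothing. The Berry--Esseen-type bound needed to verify its conditions takes two lemmas and one integral. The only nonelementary fact that we quote is the bound on the Gaussian perimeter of convex sets, which the original argument also uses.

Section \ref{sec:frame} fixes the notation and reviews the existing proofs. Section \ref{sec:be} treats Gaussian approximation under complete randomization, and Section \ref{sec:rem} transfers it to rerandomization. Section \ref{sec:opt} contains the optimality theorem, and Section \ref{sec:disc} concludes. All proofs are in the appendices.

\section{Framework, Notation and Earlier Work}\label{sec:frame}

\subsection{Potential outcomes and complete randomization}

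Unit $i\in\{1,\ldots,n\}$ has fixed potential outcomes $Y_i(1),Y_i(0)$ and a fixed covariate vector $X_i\in\R^K$. The estimand is $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. A completely randomized experiment (CRE) treats a simple random sample of $n_1$ units, with indicators $Z_1,\ldots,Z_n$. Put $n_0=n-n_1$ and $r_z=n_z/n$. Let $\hat\tau$ and $\hat\tau_X$ be the treated-minus-control differences in the means of the observed outcomes and of the covariates.

Let $u_i=(r_0Y_i(1)+r_1Y_i(0),X_i^\top)^\top$, with average $\bar u$ and covariance $S_u^2=(n-1)^{-1}\sum_i(u_i-\bar u)(u_i-\bar u)^\top$. Then
\begin{equation}\label{eq:srs}
\begin{pmatrix}\hat\tau-\tau\\ \hat\tau_X\end{pmatrix}
=\frac{1}{nr_1r_0}\sum_{i=1}^n Z_i(u_i-\bar u)
\quad\text{has covariance}\quad
V=\begin{pmatrix}V_{\tau\tau}&V_{\tau x}\\ V_{x\tau}&V_{xx}\end{pmatrix}=\frac{S_u^2}{nr_1r_0}.
\end{equation}
The squared multiple correlation $R^2=V_{\tau x}V_{xx}^{-1}V_{x\tau}/V_{\tau\tau}$ is less than one when $V$ is nonsingular. Write $|\cdot|$ for the Euclidean norm and $G$ for a standard Gaussian vector, here in $\R^{K+1}$. Define
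\[
\gamma_n=\frac{(K+1)^{1/4}}{\sqrt{nr_1r_0}}\,\frac1n\sum_{i=1}^n\big|S_u^{-1}(u_i-\bar u)\big|^3,
\qquad
\Delta_n=\sup_{Q}\left|\PP\left\{V^{-1/2}\begin{pmatrix}\hat\tau-\tau\\ \hat\tau_X\end{pmatrix}\in Q\right\}-\PP(G\in Q)\right|,
\]
where $Q$ ranges over measurable convex sets. By convention, $\gamma_n=\infty$ and $\Delta_n=1$ if $n_1n_0=0$ or $S_u^2$ is singular.

\subsection{Rerandomization and the constrained Gaussian random variable}

For $K\ge1$, rerandomization using the Mahalanobis distance (ReM) is the CRE conditioned on $M\le a$, where $M=\hat\tau_X^\top V_{xx}^{-1}\hat\tau_X$ and $a>0$. We call $p=\PP(\chi^2_K\le a)$ the acceptance probability. For $D\sim\mathcal N(0,I_K)$, let $L_{K,a}$ have the law of $D_1$ given $|D|^2\le a$, and let $v_{K,a}=\var(L_{K,a})$. Let $\varepsilon_0\sim\mathcal N(0,1)$ be independent of $L_{K,a}$. Along a sequence of finite populations we write $K_n,a_n,p_n,R_n^2$, all of which may change with $n$.

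\subsection{Existing proofs and related results}

\citet{WL22} prove $\Delta_n\le174\gamma_n+7\gamma_n^{1/3}$ in eight lemmas. They apply the Berry--Esseen theorem of \citet{R19} to Bernoulli sampling and return to simple random sampling through the coupling of \citet{H60}. The coupling produces the cube root. The recent dimension-free theorems for independent sums of \citet{Ling26} and \citet{Z26} would improve the first step but leave the second in place. For permutation statistics, \citet{BG93} give the linear rate with an unspecified dependence on dimension; see also \citet{FR15} and \citet{SD26}.

The limiting behavior of $v_{K_n,a_n}$ takes eleven further lemmas in \citet{WL22}, based on gamma function estimates and case analyses along subsequences. Two more lemmas remove the constrained Gaussian term. For fixed $K$ and $p\to0$, the order $p^{2/K}$ of $v_{K,a}$ appears in the expansions of \citet{LLLD23}. What is needed here is a comparison that is uniform in $K$.

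\section{A Direct Berry--Esseen-type Bound for Simple Random Sampling}\label{sec:be}

We work with the sum in \eqref{eq:srs} itself. Exchanging one sampled unit with one unsampled unit gives an exact integration-by-parts formula, and Gaussian interpolation converts that formula into the following bounds.

\begin{theorem}\label{thm:be}
For any $n\ge2$, $K\ge0$, $1\le n_1\le n-1$ and any finite population with nonsingular $V$,
\begin{itemize}
\item[(i)] $\Delta_n\le 8\gamma_n^{1/2}$;
\item[(ii)] $\Delta_n\le170\gamma_n$.
\end{itemize}
\end{theorem}

Part (i) is all that the later theorems use. Since $\Delta_n\le1$, it gives $\Delta_n\le\Delta_n^{2/3}\le4\gamma_n^{1/3}$, which is stronger than Theorem 1(iii) of \citet{WL22}. Part (ii) adds an induction to the same proof. It implies every bound in their Theorems 1 and 2, including the one that assumes an unproved announcement of \citet{R15}. That announcement concerns general permutation statistics, and we establish only the case of simple random sampling. We know of no earlier proof of this case.

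The tools are not new. The exchange formula is a vector version of the zero-bias construction of \citet{GR97}; see also \citet{G07}. Smoothing through the distance to a convex set follows \citet{B03}. The interpolation, with separate estimates for small and large noise, follows \citet{Gotze91} and \citet{R19}, and induction after deleting a few units goes back to \citet{Bolt84}. They combine well here because, once three units are set aside, the two sums to be compared are translates of a single sample sum.

\section{Distribution of the Estimator under Rerandomization}\label{sec:rem}

We use the conditions of \citet{WL22}, with their numbering. The first two concern the population and the acceptance probability.

\begin{condition}\label{c1}
$\gamma_n\to0$ as $n\to\infty$.
\end{condition}

\begin{condition}\label{c2}
$p_n/\Delta_n\to\infty$ as $n\to\infty$.
\end{condition}

\begin{theorem}\label{thm:cond}
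If $p_n>\Delta_n$, then $\PP(M\le a_n)>0$ and
\begin{equation}\label{eq:cond}
\sup_{t\in\R}\Big|\PP\big\{V_{\tau\tau}^{-1/2}(\hat\tau-\tau)\le t\mid M\le a_n\big\}
-\PP\big(\sqrt{1-R_n^2}\,\varepsilon_0+R_nL_{K_n,a_n}\le t\big)\Big|\le\frac{\Delta_n}{p_n}.
\end{equation}
In particular, the left side tends to zero under Conditions \ref{c1} and \ref{c2}.
\end{theorem}

The limit statement is Theorem 3 of \citet{WL22}. In this step we keep their idea of comparing ratios of probabilities of convex sets, together with the Gaussian decomposition of \citet{LDR18}, and only shorten the algebra.

\section{Optimal Rerandomization with Vanishing Acceptance Probability}\label{sec:opt}

\subsection{Two-sided bounds for the constrained Gaussian variance}

The size of the constrained Gaussian term is governed by the single number $p^{2/K}=\exp\{-2\log(p^{-1})/K\}$.

\begin{theorem}\label{thm:v}
For any $K\ge1$ and $a>0$, with $p=\PP(\chi^2_K\le a)$,
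\begin{equation}\label{eq:sand}
v_{K,a}\ \le\ p^{2/K}\ \le\ v_{K,a}\,e^{1-v_{K,a}}.
\end{equation}
Consequently, with $\ell_n=\log(p_n^{-1})/K_n$,
\begin{itemize}
\item[(i)] $\ell_n\to\infty$ implies $v_{K_n,a_n}\to0$;
\item[(ii)] $\limsup\ell_n<\infty$ implies $\liminf v_{K_n,a_n}>0$;
\item[(iii)] $\liminf\ell_n>0$ implies $\limsup v_{K_n,a_n}<1$;
\item[(iv)] $\ell_n\to0$ implies $v_{K_n,a_n}\to1$.
\end{itemize}
\end{theorem}

Statements (i)--(iv) are Theorem 4 of \citet{WL22}. Both halves of \eqref{eq:sand} have classical relatives. By the formula $v_{K,a}=\PP(\chi^2_{K+2}\le a)/p$ of \citet{MR12}, the first is also a case of the generalized H\"older inequality of \citet{Finner92}. The second expresses the maximum entropy property of the Gaussian law. We obtain both from one change of variables.

\subsection{The optimality theorem and its implication}

Two more conditions make the constrained Gaussian term negligible relative to the Gaussian term.

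\begin{condition}\label{c3}
$\log(p_n^{-1})/K_n\to\infty$ as $n\to\infty$.
\end{condition}

\begin{condition}\label{c4}
$\limsup_{n\to\infty}R_n^2<1$.
\end{condition}

\begin{theorem}\label{thm:main}
If $p_n>\Delta_n$, then
\begin{equation}\label{eq:main}
\sup_{t\in\R}\Big|\PP\big\{V_{\tau\tau}^{-1/2}(\hat\tau-\tau)\le t\mid M\le a_n\big\}
-\PP\big(\sqrt{1-R_n^2}\,\varepsilon_0\le t\big)\Big|
\le\frac{\Delta_n}{p_n}+\frac{R_n^2\,p_n^{2/K_n}}{8(1-R_n^2)}.
\end{equation}
In particular, the left side tends to zero under Conditions \ref{c1}--\ref{c4}.
\end{theorem}

The limit statement is Theorem 5 of \citet{WL22}. The first term in \eqref{eq:main} is the cost of accepting few assignments, and the second is the cost of the remaining imbalance. The next result, their Theorem 6, says when both can be small.

\begin{theorem}\label{thm:exist}
Assume Conditions \ref{c1} and \ref{c4}, and let $\ell_n^*=\log(\Delta_n^{-1})/K_n$.
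\begin{itemize}
\item[(i)] Some sequence $\{p_n\}$ satisfies Conditions \ref{c2} and \ref{c3} if and only if $\ell_n^*\to\infty$. For any such sequence, the left side of \eqref{eq:main} tends to zero.
\item[(ii)] If $\limsup\ell_n^*<\infty$, then $\liminf v_{K_n,a_n}>0$ for every $\{p_n\}$ satisfying Condition \ref{c2}.
\item[(iii)] If $\liminf\ell_n^*>0$, then $\limsup v_{K_n,a_n}<1$ for some $\{p_n\}$ satisfying Condition \ref{c2}.
\item[(iv)] If $\ell_n^*\to0$, then $v_{K_n,a_n}\to1$ for every $\{p_n\}$ satisfying Condition \ref{c2}.
\end{itemize}
\end{theorem}

Theorem \ref{thm:be} turns this into a moment criterion. If $\log(\gamma_n^{-1})/K_n\to\infty$, then by part (i) the choice $p_n=\gamma_n^{1/4}$ satisfies Conditions \ref{c2} and \ref{c3}. By part (ii), Condition \ref{c2} holds whenever $p_n/\gamma_n\to\infty$.

\section{Conclusion and Discussion}\label{sec:disc}

The optimality of rerandomization follows from a bound on a ratio of probabilities, a scaling identity and a Taylor expansion. The Gaussian approximation behind its conditions can be proved within simple random sampling, without passing through independent sums. We have not revisited the results of \citet{WL22} on confidence intervals and regression adjustment, and we have not optimized the constants. In view of \citet{Ling26} and \citet{Z26}, it is natural to ask whether the factor $(K+1)^{1/4}$ in $\gamma_n$ can be removed from Theorem \ref{thm:be}(ii).

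\begin{thebibliography}{99}
\small
\bibitem[Ball(1993)]{Ball93} Ball, K. (1993). The reverse isoperimetric problem for Gaussian measure. \emph{Discrete Comput. Geom.} \textbf{10} 411--420.
\bibitem[Bentkus(2003)]{B03} Bentkus, V. (2003). On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} \textbf{113} 385--402.
\bibitem[Bolthausen(1984)]{Bolt84} Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66} 379--386.
\bibitem[Bolthausen and G\"otze(1993)]{BG93} Bolthausen, E. and G\"otze, F. (1993). The rate of convergence for multivariate sampling statistics. \emph{Ann. Statist.} \textbf{21} 1692--1710.
\bibitem[Fang and R\"ollin(2015)]{FR15} Fang, X. and R\"ollin, A. (2015). Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics. \emph{Bernoulli} \textbf{21} 2157--2189.
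\bibitem[Finner(1992)]{Finner92} Finner, H. (1992). A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} \textbf{20} 1893--1901.
\bibitem[Fisher(1935)]{Fisher35} Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd, Edinburgh.
\bibitem[Goldstein(2007)]{G07} Goldstein, L. (2007). $L^1$ bounds in normal approximation. \emph{Ann. Probab.} \textbf{35} 1888--1930.
\bibitem[Goldstein and Reinert(1997)]{GR97} Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} \textbf{7} 935--952.
\bibitem[G\"otze(1991)]{Gotze91} G\"otze, F. (1991). On the rate of convergence in the multivariate CLT. \emph{Ann. Probab.} \textbf{19} 724--739.
\bibitem[H\'ajek(1960)]{H60} H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{5} 361--374.
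\bibitem[Han and Wang(2026)]{HW26} Han, T. and Wang, Y. (2026). Rerandomization for quantile treatment effects. arXiv:2601.12540.
\bibitem[Li et al.(2018)]{LDR18} Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment-control experiments. \emph{Proc. Natl. Acad. Sci. USA} \textbf{115} 9157--9162.
\bibitem[Ling(2026)]{Ling26} Ling, Z. (2026). The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.
\bibitem[Lu et al.(2023)]{LLLD23} Lu, X., Liu, T., Liu, H. and Ding, P. (2023). Design-based theory for cluster rerandomization. \emph{Biometrika} \textbf{110} 467--483.
\bibitem[Morgan and Rubin(2012)]{MR12} Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} \textbf{40} 1263--1282.
\bibitem[Rai\v{c}(2015)]{R15} Rai\v{c}, M. (2015). Workshop presentation, as reported in Wang and Li (2022, Section 3.2).
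\bibitem[Rai\v{c}(2019)]{R19} Rai\v{c}, M. (2019). A multivariate Berry--Esseen theorem with explicit constants. \emph{Bernoulli} \textbf{25} 2824--2853.
\bibitem[Shi and Ding(2026)]{SD26} Shi, L. and Ding, P. (2026). Berry--Esseen bounds for design-based causal inference with possibly diverging treatment levels and varying group sizes. \emph{Ann. Statist.} \textbf{54} 324--349.
\bibitem[Wang and Li(2022)]{WL22} Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \emph{Ann. Statist.} \textbf{50} 3439--3465. arXiv:2109.02578.
\bibitem[Zhilova(2026)]{Z26} Zhilova, M. (2026). Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106.
\end{thebibliography}

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

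\bigskip
\begin{center}\large\bf APPENDICES\end{center}

Appendix \ref{app:be} proves Theorem \ref{thm:be}(i). Appendices \ref{app:cond} and \ref{app:opt} prove Theorems \ref{thm:cond}--\ref{thm:exist}; among these, only Theorem \ref{thm:exist} depends on Appendix \ref{app:be}. Appendix \ref{app:sharp} proves Theorem \ref{thm:be}(ii), on which no other theorem depends.

\section{Gaussian Approximation in Simple Random Sampling}\label{app:be}

\subsection{Setting and Gaussian facts}

Let $\xi_1,\ldots,\xi_n\in\R^d$ satisfy $\sum_i\xi_i=0$ and $\sum_i\xi_i\xi_i^\top=(n-1)I_d$. Let $Z$ indicate a simple random sample of size $m$, where $1\le m\le n-1$. Put
\[
\sigma^2=\frac{m(n-m)}{n},\quad x_i=\frac{\xi_i}{\sigma},\quad W=\sum_iZ_ix_i,\quad
\mu_r=\frac1n\sum_i|\xi_i|^r,\quad \beta=\frac{\mu_3}{\sigma},\quad \gamma=d^{1/4}\beta,
\]
and let $\Delta$ be the supremum of $|\PP(W\in Q)-\PP(G\in Q)|$ over measurable convex $Q$. Taking $\xi_i=S_u^{-1}(u_i-\bar u)$, $m=n_1$ and $d=K+1$ gives $\gamma=\gamma_n$ and $\Delta=\Delta_n$. Since $\mu_3^2\ge\mu_2^3\ge1/8$,
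\begin{equation}\label{eq:size}
\min\{m,n-m\}\ge\sigma^2\ge 1/(8\gamma^2).
\end{equation}

For a convex set $Q$ and $\eta>0$, define the closed convex sets $Q^\eta=\{y:\dist(y,Q)\le\eta\}$ and $Q^{-\eta}=\{y:\dist(y,Q^c)\ge\eta\}$. We quote the Gaussian perimeter bound of \citet{Ball93}, with the constant of \citet[Proposition 1.1 and Theorem 1.2]{R19}:
\begin{equation}\label{eq:ball}
\max\big\{\PP(G\in Q^\eta\setminus Q),\ \PP(G\in Q\setminus Q^{-\eta})\big\}\le(0.59\,d^{1/4}+0.21)\,\eta\le0.8\,d^{1/4}\eta .
\end{equation}

Write $\|F\|_r$ for the essential supremum of $|\partial_{e_1}\cdots\partial_{e_r}F(y)|$ over $y$ and unit vectors $e_1,\ldots,e_r$. Thus $\|F\|_0$ is the supremum norm and $\|F\|_2$ is the Lipschitz constant of $\nabla F$. Let $P_sF(y)=\E F(y+sG)$. The formula $\partial_eP_sF(y)=s^{-1}\E\{F(y+sG)\,e^\top G\}$ gives $\|P_sF\|_1\le0.8\|F\|_0/s$. Apply this to the second derivatives of $F$, or to each factor of $P_s=P_{s/\sqrt3}^3$, to obtain
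\begin{equation}\label{eq:heat}
\|P_sF\|_3\le0.8\,\|F\|_2/s,\qquad \|P_sF\|_3\le3\,\|F\|_0/s^3 .
\end{equation}
If $0\le F\le1$, subtracting $1/2$ from $F$ turns the second bound into $1.5/s^3$.

\subsection{Technical lemmas}

A \emph{reduced sum} is the sum of the $x_i$ over a simple random sample of size $m-1$ or $m-2$, drawn after three specified units have been deleted. For a reduced sum $T$, put $f_T(y)=\E f(y+T)$.

\begin{lemma}\label{lem:stein}
If $\min\{m,n-m\}\ge3$ and $f$ is smooth, then, with the maximum taken over reduced sums,
\[
\big|\E\{\tr\nabla^2f(W)-W^\top\nabla f(W)\}\big|\le3\beta\max_T\|f_T\|_3\le3\beta\|f\|_3 .
\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
For $\eta>0$ and a nonempty closed convex set $A$, let $h_A(y)=\{1-\dist(y,A)^2/\eta^2\}_+^2$. Then $\|h_A\|_2\le8/\eta^2$, and
\[
\Delta\le0.8\,d^{1/4}\eta+\sup_A|\E h_A(W)-\E h_A(G)| .
\]
\end{lemma}

\subsection{Proofs of the lemmas}

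\begin{proof}[Proof of Lemma \ref{lem:stein}]
Because $\sum_ix_i=0$, we have $nW=\sum_{i\ne j}Z_i(1-Z_j)(x_i-x_j)$. The event $\{Z_i=1,Z_j=0\}$ has probability $\sigma^2/(n-1)$. Given this event, $W$ is distributed as $U_{ij}+x_i$, where $U_{ij}=U_{ji}$ is the sum over a simple random sample of size $m-1$ from the units other than $i,j$. Let $z$ be independently uniform on the segment $[x_i,x_j]$, and put $e_{ij}=\xi_i-\xi_j$. Pairing $(i,j)$ with $(j,i)$ gives
\begin{align*}
\E\,W^\top\nabla f(W)&=\frac{\sigma^2}{n(n-1)}\sum_{i<j}(x_i-x_j)^\top\E\{\nabla f(U_{ij}+x_i)-\nabla f(U_{ij}+x_j)\}\\
&=\frac1{n(n-1)}\sum_{i<j}e_{ij}^\top\,\E\nabla^2f(U_{ij}+z)\,e_{ij}.
\end{align*}
Since $\sum_{i<j}e_{ij}e_{ij}^\top=n(n-1)I_d$, the same expression with $W$ in place of $U_{ij}+z$ equals $\E\tr\nabla^2f(W)$. It remains to compare these two vectors.

Fix $i<j$ and draw $k$ uniformly from the other units. Let $T_l$ be the sum over a simple random sample of size $l$ from the units other than $i,j,k$. Both $T_l$ and $T_{l-1}+x_k$ are sums over a simple random sample of size $l$ from the units other than $i,j$. We may therefore couple the two vectors as follows:
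\[
\begin{array}{c|cccc}
(Z_i,Z_j)&(1,0)&(0,1)&(0,0)&(1,1)\\ \hline
W&T_{m-1}+x_i&T_{m-1}+x_j&T_{m-1}+x_k&T_{m-2}+x_i+x_j\\
U_{ij}+z&T_{m-1}+z&T_{m-1}+z&T_{m-1}+z&T_{m-2}+x_k+z
\end{array}
\]
Given $(Z_i,Z_j,k,z)$, they are translates of the same reduced sum. In every column their mean distance is at most $(|x_i|+|x_j|)/2+\E|x_k|$; for the last column, note that $x_i+x_j-z$ has the law of $z$. The quantity to be bounded is thus at most
\[
\frac{\max_T\|f_T\|_3}{\sigma\,n(n-1)}\sum_{i<j}|e_{ij}|^2\left(\frac{|\xi_i|+|\xi_j|}{2}+\frac{n\mu_1}{n-2}\right).
\]
Using $\sum_j|e_{ij}|^2=n(|\xi_i|^2+\mu_2)$ and $\mu_1\mu_2\le\mu_3$, the sum equals
\[
\frac{n^2(\mu_3+\mu_1\mu_2)}{2}+\frac{n^3\mu_1\mu_2}{n-2}\le n(n-1)\,\frac{2n}{n-2}\,\mu_3 .
\]
Finally, $2n/(n-2)\le3$ because $n\ge6$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $\pi$ be the projection onto $A$. The map $y\mapsto y-\pi(y)$ is $1$-Lipschitz and is the gradient of $\dist(y,A)^2/2$. Hence
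\[
\nabla h_A(y)=-\frac4\eta\,q\Big(\frac{y-\pi(y)}{\eta}\Big),\qquad q(w)=(1-|w|^2)_+\,w .
\]
The continuous map $q$ vanishes outside the unit ball, and inside the ball its Jacobian $(1-|w|^2)I_d-2ww^\top$ has norm at most $2$. This proves the first claim.

Let $Q$ be nonempty and convex. Taking $A$ to be its closure gives $\I_Q\le h_A\le\I_{Q^\eta}$. Taking $A=Q^{-\eta}$ gives $\I_{Q^{-\eta}}\le h_A\le\I_Q$, with $h_A=0$ if this set is empty. Take expectations and apply \eqref{eq:ball}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:be}(i)}

We may assume $\gamma<1/64$, so that \eqref{eq:size} permits the use of Lemma \ref{lem:stein}. Let $h=h_A$ and $c=\sqrt{1-s^2}$, and take $G$ independent of $W$. The function $\psi(s)=\E h(cW+sG)$ runs from $\E h(W)$ at $s=0$ to $\E h(G)$ at $s=1$. For $0<s<1$, put $f(y)=(P_sh)(cy)$. Gaussian integration by parts gives
\begin{equation}\label{eq:interp}
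\psi'(s)=\E\Big\{\nabla h(cW+sG)^\top\Big(G-\frac scW\Big)\Big\}
=\frac{s}{c^2}\,\E\{\tr\nabla^2f(W)-W^\top\nabla f(W)\}.
\end{equation}
Since $\|f\|_3=c^3\|P_sh\|_3$, Lemma \ref{lem:stein} yields $|\psi'(s)|\le3\beta s\|P_sh\|_3$. By \eqref{eq:heat} and Lemma \ref{lem:smooth},
\[
|\E h(W)-\E h(G)|\le3\beta\left(\int_0^{\eta/2}\frac{6.4}{\eta^2}\,ds+\int_{\eta/2}^\infty\frac{1.5}{s^2}\,ds\right)\le\frac{20\beta}{\eta}.
\]
Hence $\Delta\le0.8\,d^{1/4}\eta+20\beta/\eta$. The choice $\eta=5(\beta/d^{1/4})^{1/2}$ gives $\Delta\le8\gamma^{1/2}$. \qed

\section{Conditioning on Covariate Balance}\label{app:cond}

\begin{proof}[\bf Proof of Theorem \ref{thm:cond}]
We drop the subscript $n$. As $\Delta<p\le1$, the matrix $V$ is nonsingular. Fix $t$ and split the convex set $\{(w_0,w):w^\top V_{xx}^{-1}w\le a\}$ into the two convex pieces on which $w_0\le tV_{\tau\tau}^{1/2}$ and $w_0>tV_{\tau\tau}^{1/2}$. Let $x,y$ be their probabilities under the law of $(\hat\tau-\tau,\hat\tau_X)$, and let $x',y'$ be their probabilities under $\mathcal N(0,V)$. Then $x'+y'=p$, and each of $|x-x'|$, $|y-y'|$ and $|x+y-p|$ is at most $\Delta$. Thus $\PP(M\le a)=x+y>0$, and
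\[
\left|\frac{x}{x+y}-\frac{x'}{p}\right|=\frac{|x(y'-y)+y(x-x')|}{(x+y)\,p}\le\frac{\Delta}{p}.
\]
The first ratio is the conditional probability in \eqref{eq:cond}. Under $\mathcal N(0,V)$, the vector $D=V_{xx}^{-1/2}w$ is standard Gaussian, and linear regression gives $V_{\tau\tau}^{-1/2}w_0=\sqrt{1-R^2}\,\varepsilon_0+b^\top D$ with $|b|=R$ and $\varepsilon_0$ independent of $D$. By rotation invariance, $b^\top D$ given $|D|^2\le a$ has the law of $RL_{K,a}$. So $x'/p$ is the other probability in \eqref{eq:cond}.
\end{proof}

\section{The Constrained Gaussian Variance and Optimal Rerandomization}\label{app:opt}

\begin{proof}[\bf Proof of Theorem \ref{thm:v}]
Write $v=v_{K,a}$ and $F(t)=\PP(|D|^2\le t)$. By symmetry, $\E L_{K,a}=0$ and $\E(|D|^2\mid|D|^2\le a)=Kv$. Rescaling the Gaussian integral by $\sqrt\lambda$ gives, for all $\lambda,t>0$,
\begin{equation}\label{eq:scale}
F(\lambda t)=\lambda^{K/2}\,\E\big[e^{(1-\lambda)|D|^2/2}\,\I\{|D|^2\le t\}\big].
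\end{equation}

First take $\lambda=p^{2/K}\le1$. Then \eqref{eq:scale} gives $F(\lambda t)\ge pF(t)$, so
\[
\PP(|D|^2\le\lambda t\mid|D|^2\le a)=\min\{1,F(\lambda t)/p\}\ge F(t).
\]
The conditional law of $|D|^2/\lambda$ is therefore stochastically at most $\chi^2_K$. Comparing means gives $v\le\lambda=p^{2/K}$.

Next take $\lambda=1/v$ and $t=a$. By \eqref{eq:scale} and Jensen's inequality,
\[
1\ge F(a/v)=v^{-K/2}\,p\,\E\big[e^{(1-1/v)|D|^2/2}\ \big|\ |D|^2\le a\big]\ge v^{-K/2}\,p\,e^{K(v-1)/2},
\]
which is $p^{2/K}\le ve^{1-v}$.

Since $p_n^{2/K_n}=e^{-2\ell_n}$, the first inequality gives (i) and (iii). The second gives (ii) and (iv), because $v\mapsto ve^{1-v}$ is an increasing homeomorphism of $[0,1]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Drop the subscript $n$, and put $\kappa=R/\sqrt{1-R^2}$ and $t'=t/\sqrt{1-R^2}$. The standard Gaussian distribution function $\Phi$ satisfies $|\Phi''|\le1/4$, and $\E L_{K,a}=0$. Taylor's formula and \eqref{eq:sand} give
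\[
\big|\PP(\sqrt{1-R^2}\,\varepsilon_0+RL_{K,a}\le t)-\Phi(t')\big|
=\big|\E\,\Phi(t'-\kappa L_{K,a})-\Phi(t')\big|\le\frac{\kappa^2v_{K,a}}{8}\le\frac{\kappa^2p^{2/K}}{8}.
\]
Adding \eqref{eq:cond} proves \eqref{eq:main}. Condition \ref{c2} ensures that $p_n>\Delta_n$ eventually and that the first term of \eqref{eq:main} vanishes. Conditions \ref{c3} and \ref{c4} make the second term vanish.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:exist}]
We have $\Delta_n>0$, since the randomization distribution is discrete, and $\Delta_n\to0$ by Theorem \ref{thm:be}(i). Thus $p_n=\Delta_n^{1/2}$ satisfies Condition \ref{c2}, and it has $\ell_n=\ell_n^*/2$. Conversely, every sequence satisfying Condition \ref{c2} has $\ell_n\le\ell_n^*$ eventually. All four claims now follow from Theorems \ref{thm:v} and \ref{thm:main}.
\end{proof}

\section{The Linear Rate in Simple Random Sampling}\label{app:sharp}

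We return to the setting of Appendix \ref{app:be}. A reduced sum is itself a sample sum, from a population of $n-3$ units. After centering and standardizing that population, it has its own value of $\beta$, which we call $\beta_T$.

\begin{lemma}\label{lem:delete}
If $\gamma<1/170$, then every reduced sum $T$ has $\cov(T)\succeq0.9\,I_d$ and $\beta_T\le1.2\,\beta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:delete}]
By \eqref{eq:size}, $\min\{m,n-m\}\ge3600$ and $n\ge4\sigma^2\ge14400$. Put $n'=n-3$. For the sample size $l\in\{m-1,m-2\}$ of $T$,
\[
\sigma'^2:=l(n'-l)/n'\ge(m-2)(n-m-2)/n\ge0.99\,\sigma^2 .
\]
Let $b=\max_i|\xi_i|$. Then $b^3\le n\mu_3=n\sigma\beta\le n^{3/2}/340$, so $b^2\le n/48$. The retained $\xi_i$ have average $\bar\xi$ with $|\bar\xi|\le3b/n'$, and their finite population covariance is
\[
S'^2=\frac{(n-1)I_d-\sum_{i\text{ deleted}}\xi_i\xi_i^\top-n'\bar\xi\bar\xi^\top}{n-4}
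\succeq\frac{n-1-3b^2-9b^2/n'}{n-4}\,I_d\succeq0.93\,I_d .
\]
Hence $\cov(T)=(\sigma'/\sigma)^2S'^2\succeq0.9\,I_d$. By Minkowski's inequality,
\[
\Big(\frac1{n'}\sum_{i\text{ retained}}|\xi_i-\bar\xi|^3\Big)^{1/3}\le\Big(\frac{n\mu_3}{n'}\Big)^{1/3}+\frac{3(n\mu_3)^{1/3}}{n'}\le1.01\,\mu_3^{1/3}.
\]
Therefore $\beta_T\le1.01^3\cdot0.93^{-3/2}\cdot0.99^{-1/2}\,\beta\le1.2\,\beta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:be}(ii)]
We prove $\Delta\le170\gamma$ by induction on $n$, for all populations and sample sizes. The bound is trivial if $\gamma\ge1/170$, and by \eqref{eq:size} this covers all $n<3600$. Suppose that $\gamma<1/170$. Let $T$ be a reduced sum, and let $N$ be Gaussian with the same mean and covariance. By Lemma \ref{lem:delete}, the induction hypothesis and affine invariance, the probabilities that $T$ and $N$ lie in a convex set differ by at most $\delta:=204\gamma$.

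Take $h,c,\psi,f$ as in \eqref{eq:interp}, and let $g(y)=\E h(y+cT)$. Then $f_T(y)=(P_sg)(cy)$, so Lemma \ref{lem:stein} gives $|\psi'(s)|\le3\beta\,sc\max_T\|P_sg\|_3$. We bound this norm in two ways.

First, let $\tilde g(y)=\E h(y+cN)$. The superlevel sets of $h$ are convex, so $\|g-\tilde g\|_0\le\delta$. With $G$ independent of $N$, the Gaussian vector $cN+sG$ has covariance at least $0.9\,I_d$. Hence $P_s\tilde g=P_{\sqrt{0.9}}F$ for a function $0\le F\le1$, and \eqref{eq:heat} gives
\[
\|P_sg\|_3\le3\delta/s^3+1.5/0.9^{3/2}\le3\delta/s^3+2 .
\]

Second, $\nabla^2h$ vanishes almost everywhere outside $A^\eta\setminus A$, a difference of nested convex sets. Write $cN$ as $c\sqrt{0.9}\,G$ plus an independent vector, and apply \eqref{eq:ball} conditionally on that vector. For every $y$,
\[
\PP(y+cT\in A^\eta\setminus A)\le2\delta+\PP(y+cN\in A^\eta\setminus A)\le2\delta+0.85\,d^{1/4}\eta/c .
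\]
Thus $\|g\|_2$ is at most $8/\eta^2$ times the right side, and \eqref{eq:heat} gives
\[
sc\,\|P_sg\|_3\le6.4\,(2\delta+0.85\,d^{1/4}\eta)/\eta^2 .
\]

Use the second bound for $s\le\eta/2$ and the first for $s>\eta/2$. Integration gives
\[
|\E h(W)-\E h(G)|\le3\beta\Big(\frac{6.4\,\delta}{\eta}+2.72\,d^{1/4}+\frac{6\delta}{\eta}+1\Big)\le\frac{37.2\,\beta\delta}{\eta}+12\gamma .
\]
With $\eta=100\beta$, Lemma \ref{lem:smooth} yields $\Delta\le80\gamma+0.372\cdot204\gamma+12\gamma<170\gamma$, which completes the induction.
\end{proof}

\end{document}
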